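\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Cone decoupling and the periodic Zakharov system]
{Cone decoupling and a short proof of local well-posedness
for the periodic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinoshita, Nakamura and Sanwal proved that the Zakharov system on $\T^d$ is
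locally well-posed in $H^s\times H^{s-1/2}\times H^{s-3/2}$ for $s>\frac12$ if
$d=3$, for $s>\frac34$ if $d=4$, and for $s>\frac{d-3}2$ if $d\ge5$. We give a
short proof of their theorem in this whole range. Over a shell of radius $R$
and unit width, the paraboloid stays within bounded distance of its tangent
cone. The Schr\"odinger and wave components are therefore controlled by the
same $L^p$ estimate, used with the speeds $2R$ and $1$. After a decomposition
into space-time frequency cubes, one application of H\"older's inequality
covers all interactions. As in the original proof, the only deep input is the
decoupling theorem of Bourgain and Demeter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
Let $\T^d=(\R/2\pi\Z)^d$ with $d\ge3$. This paper concerns the periodic
Zakharov system
\begin{equation}\label{Zak}
\begin{cases}
i\partial_tu+\Delta u=nu,\\
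\partial_t^2n-\Delta n=\Delta(|u|^2),\\
(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1),
\end{cases}
\end{equation}
for a complex function $u$ and a real function $n$, with data in
\[
\mathcal H^{s,\ell}=H^s(\T^d)\times H^\ell(\T^d)\times H^{\ell-1}(\T^d).
\]

The system is a model for Langmuir waves \cite{Zak}. For its well-posedness
theory on $\R^d$, see \cite{BC,GTV,BHHT,CHN}. The problem on the circle was
treated by Bourgain \cite{B94} and Takaoka \cite{Tak}, and on higher
dimensional tori by Kishimoto \cite{Kis}. On the line $\ell=s-\frac12$, which
contains the scaling critical point $s=\frac{d-3}2$, Kishimoto's theorem
requires $s>\frac{d-1}2$. Kinoshita--Nakamura--Sanwal \cite{KNS} lowered this
threshold, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Theorem 1.2 in \cite{KNS}]\label{t:main}
Let $d\ge3$ and $s>s_0$, where
\[
s_0=\begin{cases}
\frac12&(d=3),\\
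\frac34&(d=4),\\
\frac{d-3}2&(d\ge5).
\end{cases}
\]
Then \eqref{Zak} is locally well-posed in $\mathcal H^{s,s-\frac12}$.
\end{theorem}

More precisely, for every ball in $\mathcal H^{s,s-\frac12}$ there is $T>0$
such that all data in the ball have a solution
$(u,n,\partial_tn)\in C([0,T];\mathcal H^{s,s-\frac12})$. The solution is a
Lipschitz function of the data, and it is unique in the Bourgain space $Z_T$
of Section~\ref{s:main}.

\begin{remark}
We use nothing about $\Z^d$ except that it is a lattice. The proof therefore
applies to every flat torus, including the rectangular tori allowed in
\cite{KNS}.
\end{remark}

\subsection{Background on $\ell^2$-decoupling}
Throughout the paper,
\[
p=\frac{2(d+1)}{d-1},\quad r=\frac{d+1}2,\qquad\text{so that}\qquad
\frac12-\frac1p=\frac1{d+1},\quad \frac2p+\frac1r=1.
\]
Estimates containing $\eps$ hold for every $\eps>0$. Implicit constants may
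depend on $d$, $s$, $\eps$ and on the implicit constants in the hypotheses. An
$L^2$ function has \emph{spectrum in} $E$ if its Fourier transform vanishes
outside $E$. For such a function, on $\R^{1+d}$ or on $\R\times\T^d$, the
Hausdorff--Young and H\"older inequalities give Bernstein's inequality
\begin{equation}\label{e:Bern}
\|f\|_q\lesssim|E|^{\frac12-\frac1q}\|f\|_2,\qquad 2\le q\le\infty.
\end{equation}
On $\R\times\Z^d$, $|E|$ is the product of Lebesgue and counting measure.

A \emph{sector of aperture} $\rho$ is a set
$\{\xi\in\R^d\setminus\{0\}:|\xi/|\xi|-\omega|\le\rho\}$ with $|\omega|=1$.
Any sector of aperture $O(\rho)$ is covered by $O(1)$ sectors of aperture
$\rho$. For $0<\delta\le\frac1{10}$, let $\Gamma_\delta$ be the
$\delta$-neighborhood of the truncated cone
$\{(\tau,\xi)\in\R^{1+d}:\tau=|\xi|,\ 1\le|\xi|\le2\}$. A partition of the unit
sphere into caps of size $\delta^{1/2}$ divides $\Gamma_\delta$ into planks
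$\theta$, according to the direction of $\xi$. We write
$\widehat{F_\theta}=1_\theta\widehat F$. The following inequality, whose study
began with Wolff \cite{Wol}, is due to Bourgain and Demeter.

\begin{theorem}[Theorem 1.2 in \cite{BD}]\label{t:BD}
If $F$ has spectrum in $\Gamma_\delta$, then
\[
\|F\|_{L^p(\R^{1+d})}\lesssim\delta^{-\eps}
\Bigl(\sum_\theta\|F_\theta\|_{L^p(\R^{1+d})}^2\Bigr)^{\frac12}.
\]
\end{theorem}

We use it only in the following form, obtained by applying \eqref{e:Bern} to
each $F_\theta$ and then Plancherel's theorem. If $F$ has spectrum in
$E\subset\Gamma_\delta$, then
\begin{equation}\label{e:cone}
\|F\|_p\lesssim\delta^{-\eps}
\sup_\Sigma|E\cap(\R\times\Sigma)|^{\frac12-\frac1p}\,\|F\|_2,
\end{equation}
where $\Sigma$ runs over the sectors of aperture $\delta^{1/2}$. The proof in
\cite{KNS} starts instead from decoupling for the paraboloid. We assume no
more than that: the Appendix contains the short standard derivation of
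\eqref{e:cone} from the paraboloid case.

\subsection{One estimate for both the shell and the cone}
Theorem~\ref{t:main} comes down to a bound for the trilinear form
\[
\Lambda(u_1,u_2,w)=\int_{\R\times\T^d}u_1\overline{u_2}\,w\,dt\,dx,
\]
where $u_1,u_2$ have spectrum near the paraboloid and $w$ has spectrum near
the light cone. As observed in \cite{Kis,KNS}, orthogonality confines the
spatial frequencies of $u_1$ and $u_2$ to shells $|k|=R+O(1)$. The main work in
\cite{KNS} is a decoupling inequality for the part of the paraboloid above
such a shell. We replace that inequality by the identity
\begin{equation}\label{e:identity}
|k|^2=2R|k|-R^2+(|k|-R)^2.
\end{equation}
The last term is bounded on the shell. Thus, on unit time scales, a
Schr\"odinger wave with frequencies in the shell behaves like a solution of the
wave equation with speed $2R$. It is then enough to have one estimate for waves
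of arbitrary speed $c$.

\begin{theorem}\label{t:cone}
Let $c,R\ge1$, $\tau_0\in\R$ and $S\subset\{k\in\Z^d:R\le|k|\le2R\}$. Suppose
that every sector of aperture $(cR)^{-1/2}$ contains at most $m$ points of
$S$. If, for one choice of sign, $f\in L^2(\R\times\T^d)$ has spectrum in
$\{(\tau,k):k\in S,\ \bigl|\tau-\tau_0\pm c|k|\bigr|\lesssim1\}$, then
\[
\|f\|_p\lesssim(cR)^\eps m^{\frac1{d+1}}\|f\|_2.
\]
\end{theorem}

The case $c=1$ handles the wave component. The case $c=2R$ gives the shell
Strichartz estimate of \cite[Theorem 1.7 and Corollary 2.6]{KNS}.

\begin{theorem}\label{t:shell}
Let $M,R\ge1$ and $\tau_0\in\R$. Let $S\subset\Z^d$ have diameter $O(M)$, and
suppose that $|k|=R+O(1)$ on $S$. If $u\in L^2(\R\times\T^d)$ has spectrum in
$\{(\tau,k):k\in S,\ \bigl|\tau-\tau_0+|k|^2\bigr|\le1\}$, then
\[
\|u\|_p\lesssim M^\eps\|u\|_2.
\]
\end{theorem}

The proofs of these two theorems take about a page. They replace the shell
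decoupling theory of \cite[Section 3]{KNS}, including its two-scale
refinement. They also replace the mixed norm Schr\"odinger and wave Strichartz
estimates of \cite[Section 2]{KNS}, and the transfer of the latter to the torus.

The second simplification is in the trilinear estimate. In \cite{KNS}, the
choice of Lebesgue norms depends on the frequencies, the modulations and the
dimension. We cut all three factors into space-time frequency cubes whose side
is the lowest spatial frequency, and always estimate them in
$L^p\times L^p\times L^r$. This works for high--low interactions too, because
the lattice point count in Theorem~\ref{t:cone} improves on small cubes.

\begin{remark}
The reduction to shells is taken from \cite{Kis,KNS}, and the exponents
$(p,p,r)$ from \cite{KNS}. Orthogonality in the time frequency is used in
\cite{HTT} and in one case of \cite[Proposition 4.1]{KNS}. The passage from
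decoupling to periodic estimates goes back to \cite{B13,BD}, and it is combined
with counting lattice points in caps in \cite{BD,GRM}, among others. The
principle that a Schr\"odinger wave of frequency $R$ travels at speed about $R$
is classical; see \cite{BGT}.

Among later works, Deng--Wang--Wang--Zhao \cite{DWWZ} extend
Theorem~\ref{t:main} to waveguides by the method of \cite{KNS}. Wang
\cite{Wan} proves bilinear shell estimates. He notes in \cite[Lemma 3.1]{Wan}
that over a flat slab the paraboloid is close to a parabolic cylinder, which
shortens the dimension reduction step of \cite{KNS}. This is the closest
precedent for \eqref{e:identity} that we know. To our knowledge, the comparison
of the whole shell with a cone has not been used for this problem.
\end{remark}

Section~\ref{s:prelim} sets up the function spaces. Section~\ref{s:cone}
proves Theorems~\ref{t:cone} and~\ref{t:shell} and deduces the estimates on
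cubes. Section~\ref{s:main} proves Theorem~\ref{t:main}. A reader who accepts
Theorem~\ref{t:BD} can skip the Appendix.

\section{Preliminaries}\label{s:prelim}

Write $\jb{x}=(1+|x|^2)^{1/2}$. The usual substitution
$w=n+i\jb\nabla^{-1}\partial_tn$, whose inverse is
$(n,\partial_tn)=(\Re w,\jb\nabla\Im w)$, turns \eqref{Zak} into the equivalent
system
\begin{equation}\label{Zak2}
\begin{cases}
i\partial_tu+\Delta u=u\Re w,\\
i\partial_tw-\jb\nabla w=-\jb\nabla^{-1}\bigl(\Delta(|u|^2)+\Re w\bigr),
\end{cases}
\end{equation}
with data $(u_0,w_0)\in H^s\times H^{s-\frac12}$.

\begin{definition}
Let $\widetilde u(\tau,k)$ be the space-time Fourier transform. The Bourgain
spaces are given by the norms
\[
\|u\|_{X_S^{\sigma,b}}
=\bigl\|\jb k^\sigma\jb{\tau+|k|^2}^b\,\widetilde u\bigr\|_{L^2},\qquad
\|w\|_{X_{W_\pm}^{\sigma,b}}
=\bigl\|\jb k^\sigma\jb{\tau\pm\jb k}^b\,\widetilde w\bigr\|_{L^2}.
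\]
If $X$ is one of them, $X(T)$ is the space of restrictions to $0\le t\le T$,
with the quotient norm. The letters $N,L$ denote numbers in $\{1,2,4,\dots\}$.
With $D_1=[0,2)$ and $D_N=[N,2N)$ for $N\ge2$, put
\begin{align*}
\mathcal S_{N,L}&=\bigl\{(\tau,k)\in\R\times\Z^d:
|k|\in D_N,\ \bigl|\tau+|k|^2\bigr|\in D_L\bigr\},\\
\mathcal W^\pm_{N,L}&=\bigl\{(\tau,k)\in\R\times\Z^d:
|k|\in D_N,\ \bigl|\tau\pm\jb k\bigr|\in D_L\bigr\}.
\end{align*}
\end{definition}

Complex conjugation of $w$ exchanges the signs $\pm$. We recall the standard
linear estimates from \cite[Section 2, in particular Lemma 2.1]{GTV}. They
involve only the time variable, so they hold on $\T^d$ as on $\R^d$.

\begin{lemma}\label{l:linear}
Let $(X,U(t))$ be $(X_S,e^{it\Delta})$ or $(X_{W_+},e^{-it\jb\nabla})$. Let
$\sigma\in\R$, $0<T\le1$ and $0\le b'<\frac12<b\le1-b'$. Then
$X^{\sigma,b}(T)$ embeds in $C([0,T];H^\sigma)$, and
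\begin{gather*}
\|U(t)\phi\|_{X^{\sigma,b}(T)}\lesssim\|\phi\|_{H^\sigma},\\
\Bigl\|\int_0^tU(t-t')F(t')\,dt'\Bigr\|_{X^{\sigma,b}(T)}
\lesssim T^{1-b-b'}\|F\|_{X^{\sigma,-b'}(T)}.
\end{gather*}
\end{lemma}

\section{Cone decoupling on the torus: Proofs of Theorems~\ref{t:cone}
and~\ref{t:shell}}\label{s:cone}

\subsection{Waves of arbitrary speed: Proof of Theorem~\ref{t:cone}}
If $cR\lesssim1$, then $S$ has $O(1)$ points and \eqref{e:Bern} suffices. So
let $cR$ be large. After multiplying $f$ by $e^{-i\tau_0t}$, and reversing time
if necessary, we have $\tau=c|k|+O(1)$ on the spectrum.

Fix a Schwartz function $\chi$ on $\R^d$ with spectrum in
$\{|\xi|\le\frac12\}$ and with $|\chi|\ge1$ on $[-\pi,\pi]^d$. Regard $f$ as a
function on $\R^{1+d}$ which is periodic in $x$, and put
$F(t,x)=f(t,x)\chi(x/c)$. For $q=2,p$ we have
$\sum_{j\in\Z^d}|\chi((x+2\pi j)/c)|^q\sim c^d$ uniformly in $x$, and hence
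\[
\|F\|_{L^q(\R^{1+d})}\sim c^{\frac dq}\|f\|_{L^q(\R\times\T^d)}.
\]
The spectrum of $F$ lies in the union of the sets
\[
E_k=\Bigl\{(\tau,\xi):\bigl|\tau-c|k|\bigr|\lesssim1,\
|\xi-k|\le\frac1{2c}\Bigr\},\qquad k\in S,
\]
each of measure $O(c^{-d})$. The dilation
$(\tau,\xi)\mapsto(\tau/(cR),\xi/R)$ maps them into $\Gamma_\delta$ for some
$\delta\sim(cR)^{-1}$. On $E_k$ the direction of $\xi$ is within $O(\delta)$
of that of $k$. So if $\Sigma$ is a sector of aperture $\delta^{1/2}$, then
$\R\times\Sigma$ meets $O(m)$ of the sets $E_k$. The dilation preserves
sectors and scales both sides of \eqref{e:cone} equally. Therefore
\[
c^{\frac dp}\|f\|_p\lesssim
(cR)^\eps\,(mc^{-d})^{\frac12-\frac1p}\,c^{\frac d2}\|f\|_2,
\]
and the powers of $c$ coming from the cutoff cancel. \qed

\subsection{The shell estimate: Proof of Theorem~\ref{t:shell}}
We first show, with no condition on the diameter of $S$, that
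\begin{equation}\label{e:Reps}
\|u\|_p\lesssim R^\eps\|u\|_2.
\end{equation}
If $R\lesssim1$, both \eqref{e:Reps} and the theorem follow from
\eqref{e:Bern}. So let $R$ be large. Changing $R$ by $O(1)$, we may assume
that $R=|k_0|$, where $k_0$ is a shortest vector in $S$. By
\eqref{e:identity},
\[
\bigl|\tau-(\tau_0+R^2)+2R|k|\bigr|\lesssim1
\]
on the spectrum of $u$. A sector of aperture $O(1/R)$ meets the shell
$|k|=R+O(1)$ in a set of bounded diameter. Thus Theorem~\ref{t:cone} applies
with $c=2R$ and $m\lesssim1$, and gives \eqref{e:Reps}.

This proves the theorem when $R\le M^2$. When $R>M^2$, the set $S$ is so flat
that it also lies in a shell of radius $M^2$. Indeed, put $e=k_0/R$, and write
$k=k_0+h$ for $k\in S$. Since
\[
2R\,e\cdot h+|h|^2=|k|^2-R^2=O(R),\qquad|h|^2\lesssim M^2<R,
\]
we have $e\cdot h=O(1)$, and so $|M^2e+h|^2=M^4+O(M^2)$. Let $a\in\Z^d$ be a
lattice point nearest to $k_0-M^2e$. Then $|k-a|=M^2+O(1)$ on $S$. The Galilean
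transformation
\[
u(t,x)\mapsto e^{-i(a\cdot x+|a|^2t)}u(t,x+2ta)
\]
replaces $k$ by $k-a$, and it preserves $\tau+|k|^2$ and all Lebesgue norms.
Hence \eqref{e:Reps} holds with $M^2$ in place of $R$. \qed

\subsection{Estimates on space-time cubes}

\begin{corollary}\label{c:cubes}
Let $M\le N$ be dyadic, and let $Q\subset\R^{1+d}$ be an axis-parallel cube of
side $M$. If $u$ has spectrum in $Q\cap\mathcal S_{N,L}$ and $w$ has spectrum
in $Q\cap\mathcal W^\pm_{N,L}$, then
\begin{align}
\|u\|_p&\lesssim M^\eps\min(L,M^2)^{\frac12}\|u\|_2,\label{e:cubeS}\\
\|w\|_r&\lesssim N^\eps M^{s_0-\frac12}(N/M)^{\frac1p}
\min(L,M)^{\frac12}\|w\|_2.\label{e:cubeW}
\end{align}
\end{corollary}

\begin{proof}
Both spectra have measure $O(M^{d+1})$, so \eqref{e:Bern} gives
\[
\|u\|_p\lesssim M\|u\|_2,\qquad
\|w\|_r\lesssim M^{\frac{d-3}2}\|w\|_2\le M^{s_0}\|w\|_2.
\]
This proves both estimates with the minimum replaced by its second entry, and
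it settles the case $M=1$. Let $M\ge2$. Cut the spectra into $O(L)$ layers on
which $\tau+|k|^2$, respectively $\tau\pm\jb k$, stays within distance $1$ of a
constant $\tau_0$. By the triangle and Cauchy--Schwarz inequalities, summing
the layers costs a factor $O(L^{1/2})$. It therefore remains to prove the
estimates on one layer, with the minimum replaced by $1$.

On a layer of $u$, the variable $\tau$ varies by at most $M$, so $|k|^2$ varies
by at most $M+2$. As $|k|\ge M$, it follows that $|k|$ varies by $O(1)$. Thus
Theorem~\ref{t:shell} gives \eqref{e:cubeS}.

On a layer of $w$, we use Theorem~\ref{t:cone} with $c=1$ and $R=N$, noting that
$\jb k=|k|+O(1)$. The spatial frequencies of $w$ in a sector of aperture
$N^{-1/2}$ lie in a cylinder of length $O(M)$ and radius $O(N^{1/2})$. Hence
$m\lesssim MN^{(d-1)/2}$. Together with \eqref{e:Bern}, this yields
\[
\|w\|_p\lesssim N^\eps M^{\frac12}(N/M)^{\frac1p}\|w\|_2,\qquad
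\|w\|_\infty\lesssim M^{\frac d2}\|w\|_2.
\]
If $d=3$, then $r=2$ and there is nothing to prove. Otherwise H\"older's
inequality gives
\[
\|w\|_r\le\|w\|_p^{\frac12}\|w\|_2^{\frac12}\quad(d=4),\qquad
\|w\|_r\le\|w\|_p^{\frac4{d-1}}\|w\|_\infty^{\frac{d-5}{d-1}}\quad(d\ge5).
\]
The resulting power of $N/M$ is at most $\frac1p$. The power of $M$ is
$\frac14$ for $d=4$ and $\frac{d-4}2$ for $d\ge5$, which equals $s_0-\frac12$
in both cases.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Fix $s>s_0$. We begin with the dyadic trilinear estimate.

\begin{proposition}\label{p:tri}
There is $\eta\in(0,\frac13)$ with the following property. If $u_1,u_2,w$ have
spectra in $\mathcal S_{N_1,L_1}$, $\mathcal S_{N_2,L_2}$,
$\mathcal W^\pm_{N_3,L_3}$ respectively, and $M=\min(N_1,N_2,N_3)$, then
\[
|\Lambda(u_1,u_2,w)|\lesssim
M^sN_3^{-\frac12-\eta}(L_1L_2L_3)^{\frac12-\eta}\|u_1\|_2\|u_2\|_2\|w\|_2.
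\]
\end{proposition}

\begin{proof}
By complex conjugation we may assume that $N_2\le N_1$, so that
$M=\min(N_2,N_3)$. Only frequencies with
\begin{equation}\label{e:conv}
(\tau_2,k_2)=(\tau_1,k_1)+(\tau_3,k_3)
\end{equation}
contribute to $\Lambda$. Tile $\Z^d$ by cubes of side $M$. The factor of lowest
frequency occupies $O(1)$ cubes. For the other two factors, each cube of one
interacts with $O(1)$ cubes of the other. By the Cauchy--Schwarz inequality, we
may therefore assume that each factor has its spatial frequencies in a single
cube. We normalize the three $L^2$ norms to be $1$.

The factor with the smallest $L_i$ now has spectrum of measure
$O(M^d\min_iL_i)$. Estimating it in $L^\infty$ by \eqref{e:Bern}, we get the
crude bound
\begin{equation}\label{e:crude}
|\Lambda|\lesssim N_3^{\frac d2}(L_1L_2L_3)^{\frac16}.
\end{equation}

For the main bound, let $u_1^j,u_2^j,w^j$ be the parts of the three factors
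with $\tau\in[jM,(j+1)M)$, where $j\in\Z$. Each part has spectrum in a cube of
side $M$. By \eqref{e:conv}, $\Lambda(u_1^{j_1},u_2^{j_2},w^{j_3})$ vanishes
unless $j_2-j_1-j_3\in\{0,1\}$. Let $J_2$ and $J_3$ be the numbers of nonzero
parts of $u_2$ and $w$. Placing either $(\|u_2^j\|_2)_j$ or $(\|w^j\|_2)_j$ in
$\ell^1$, and the other two sequences in $\ell^2$, we find
\[
\sum_{j_2-j_1-j_3\in\{0,1\}}\|u_1^{j_1}\|_2\|u_2^{j_2}\|_2\|w^{j_3}\|_2
\lesssim\min(J_2,J_3)^{\frac12}.
\]
Put $\lambda_i=\min(L_i,M^2)$ for $i=1,2$, and $\lambda_3=\min(L_3,M)$. Then
H\"older's inequality in $L^p\times L^p\times L^r$ and Corollary~\ref{c:cubes}
give
\begin{equation}\label{e:holder}
|\Lambda|\lesssim N_3^\eps M^{s_0-\frac12}(N_3/M)^{\frac1p}
\bigl(\lambda_1\lambda_2\lambda_3\min(J_2,J_3)\bigr)^{\frac12}.
\end{equation}

We claim that, unless $\Lambda=0$,
\begin{equation}\label{e:count}
\lambda_1\lambda_2\lambda_3\min(J_2,J_3)\lesssim(M/N_3)^2L_1L_2L_3.
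\end{equation}
Since $\jb k$ varies by $O(M)$ on a cube, we have $J_3\lesssim1+L_3/M$, and so
\begin{equation}\label{e:J3}
\lambda_3J_3\lesssim L_3.
\end{equation}
This proves \eqref{e:count} if $N_3\le16M$. Otherwise $M=N_2\le N_3/32$, and
\eqref{e:conv} implies
\[
(\tau_1+|k_1|^2)-(\tau_2+|k_2|^2)+(\tau_3\pm\jb{k_3})
=|k_1|^2-|k_2|^2\pm\jb{k_3}\ge\tfrac12N_3^2.
\]
Hence $L_i\gtrsim N_3^2$ for some $i$. If $i=1$ or $i=2$, then
$\lambda_i\le M^2\lesssim(M/N_3)^2L_i$, and \eqref{e:count} again follows from
\eqref{e:J3}. If $i=3$, we use $|\tau_2|\lesssim M^2+L_2$, which gives
$\lambda_3J_2\le MJ_2\lesssim M^2+L_2$. Then
\[
\lambda_2\lambda_3J_2\lesssim M^2L_2\lesssim(M/N_3)^2L_2L_3,
\]
and \eqref{e:count} is proved.

Let $\kappa=\min(\frac1{d+1},s-s_0)$ and take $\eps=\kappa/2$. Since
$1-\frac1p=\frac12+\frac1{d+1}$ and $M\le N_3$, \eqref{e:holder} and
\eqref{e:count} yield
\begin{equation}\label{e:fine}
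|\Lambda|\lesssim
N_3^{\frac\kappa2}M^{s_0-\frac12}(M/N_3)^{\frac12+\kappa}(L_1L_2L_3)^{\frac12}
\le M^sN_3^{-\frac{1+\kappa}2}(L_1L_2L_3)^{\frac12}.
\end{equation}
Choose $\eta>0$ so small that
$(1-3\eta)\frac{1+\kappa}2-\frac{3\eta d}2\ge\frac12+\eta$. The geometric mean
of \eqref{e:fine} and \eqref{e:crude}, with weights $1-3\eta$ and $3\eta$, gives
the proposition.
\end{proof}

From now on, $b'=\frac12-\frac\eta2$ and $b=\frac12+\frac\eta4$.

\begin{corollary}\label{c:bilinear}
We have
\begin{align*}
\|uw\|_{X_S^{s,-b'}}+\|u\overline w\|_{X_S^{s,-b'}}
&\lesssim\|u\|_{X_S^{s,b'}}\|w\|_{X_{W_+}^{s-\frac12,b'}},\\
\|u\overline v\|_{X_{W_+}^{s+\frac12,-b'}}
&\lesssim\|u\|_{X_S^{s,b'}}\|v\|_{X_S^{s,b'}}.
\end{align*}
\end{corollary}

\begin{proof}
By duality it is enough to show, for both signs and for every permutation
$(s_1,s_2,s_3)$ of $(s,s,-s)$, that
\begin{equation}\label{e:sum}
|\Lambda(u_1,u_2,w)|\lesssim
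\|u_1\|_{X_S^{s_1,b'}}\|u_2\|_{X_S^{s_2,b'}}\|w\|_{X_{W_\pm}^{s_3-\frac12,b'}}.
\end{equation}
Decompose the three functions dyadically and apply Proposition~\ref{p:tri}. The
sums over $L_1,L_2,L_3$ converge because $b'>\frac12-\eta$. In every nonzero
term the two largest of $N_1,N_2,N_3$ are comparable, so
$M^s\lesssim N_1^{s_1}N_2^{s_2}N_3^{s_3}$. For fixed $N_3$ and $N_1$, we must
have $N_2\sim N_1$ or $N_2\lesssim N_3$, which leaves $O(\log2N_3)$ values of
$N_2$. The same holds with $N_1$ and $N_2$ exchanged. The Cauchy--Schwarz
inequality in $(N_1,N_2)$ thus gives \eqref{e:sum} with a constant
$O(\sum_{N_3}N_3^{-\eta}\log2N_3)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $0<T\le1$ and $Z_T=X_S^{s,b}(T)\times X_{W_+}^{s-\frac12,b}(T)$. The
solutions of \eqref{Zak2} in $Z_T$ are the fixed points of
$\Phi=(\Phi_S,\Phi_W)$, where
\begin{align*}
\Phi_S(u,w)&=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}(u\Re w)(t')\,dt',\\
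\Phi_W(u,w)&=e^{-it\jb\nabla}w_0+i\int_0^te^{-i(t-t')\jb\nabla}
\jb\nabla^{-1}\bigl(\Delta(|u|^2)+\Re w\bigr)(t')\,dt'.
\end{align*}
Corollary~\ref{c:bilinear} controls the quadratic terms, since $b'<b$ and
$\jb\nabla^{-1}\Delta$ has order one. For the linear term we have
\[
\|\jb\nabla^{-1}\Re w\|_{X_{W_+}^{s-\frac12,-b'}}
\lesssim\|w\|_{L^2_tH^{s-\frac12}}\lesssim\|w\|_{X_{W_+}^{s-\frac12,b}}.
\]
We apply these bounds to extensions from $[0,T]$ to $\R$ and use
Lemma~\ref{l:linear}. For data of norm at most $A$ and $z,z'\in Z_T$, we obtain
\begin{align*}
\|\Phi(z)\|_{Z_T}&\le CA+CT^{\frac\eta4}(1+\|z\|_{Z_T})\|z\|_{Z_T},\\
\|\Phi(z)-\Phi(z')\|_{Z_T}
&\le CT^{\frac\eta4}(1+\|z\|_{Z_T}+\|z'\|_{Z_T})\|z-z'\|_{Z_T}.
\end{align*}
If $CT^{\eta/4}(1+4CA)\le\frac12$, then $\Phi$ is a $\frac12$-contraction of
the closed ball of radius $2CA$ in $Z_T$. Its fixed point lies in
$C([0,T];H^s\times H^{s-\frac12})$. It is a Lipschitz function of the data,
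because the data enter $\Phi$ only through the free evolutions.

Finally, by the second inequality, any two solutions in $Z_T$ with the same
data agree on an initial interval whose length depends only on their norms in
$Z_T$. Translating in time and repeating the argument gives uniqueness on
$[0,T]$.
\end{proof}

\section{Appendix: from the paraboloid to the cone}

We derive \eqref{e:cone} from the theorem on which \cite{KNS} relies. The
argument is not new. It is the iteration of Pramanik--Seeger \cite{PS}, as used
in the last section of \cite{BD}. We state decoupling for the paraboloid in
$\R^d$, whose critical exponent is $p$, in its usual form for boundedly
overlapping caps.

\begin{theorem}[Theorem 1.1 in \cite{BD}]\label{t:parab}
Let $K\ge1$, and let $V\subset[-\frac12,\frac12]^{d-1}$ be $K^{-1}$-separated.
For $v\in V$, let $G_v\in L^2(\R^d)$ have spectrum in
\[
\bigl\{(y,z)\in\R^{d-1}\times\R:
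|y-v|\lesssim K^{-1},\ \bigl|z-|y|^2\bigr|\lesssim K^{-2}\bigr\}.
\]
Then $\|\sum_vG_v\|_p\lesssim K^\eps(\sum_v\|G_v\|_p^2)^{1/2}$.
\end{theorem}

\begin{proof}[Proof of \eqref{e:cone}]
Fix an integer $\nu\ge1/\eps$ and put $K=\lfloor\delta^{-1/(2\nu)}\rfloor$, so
that $\delta\le K^{-2\nu}\le4^\nu\delta$. Splitting $F$ in two and reflecting,
we may assume that $\xi_d\ge0$ on its spectrum. In the coordinates
$a=\tau+\xi_d$, $y=(\xi_1,\dots,\xi_{d-1})$, $z=\tau-\xi_d$, the spectrum
satisfies
\[
a\sim1,\qquad|y|\lesssim1,\qquad
z-\frac{|y|^2}a=\frac{\tau^2-|\xi|^2}a=O(\delta).
\]
Cut the range of $a$ into $O(K^2)$ intervals of length $K^{-2}$. By the
Cauchy--Schwarz inequality, restricting to one interval costs a factor $O(K)$
in \eqref{e:cone}. After a dilation by a factor comparable to $1$, we then have
$a=1+O(K^{-2})$.

For a cube $B\subset\R^{d-1}$, let $F_B$ be the part of $F$ with $y/a\in B$.
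Suppose that $B$ has center $v$ and side $\rho=K^{-j}$, where $0\le j<\nu$.
Keep the variable $a$, and make the linear substitution
\[
y'=\frac{y-av}\rho,\qquad z'=\frac{z-2v\cdot y+a|v|^2}{\rho^2}.
\]
On the spectrum of $F_B$ we have $|y'|\lesssim1$ and
$z'-|y'|^2/a=O(\delta\rho^{-2})=O(K^{-2})$. Hence $z'=|y'|^2+O(K^{-2})$. Divide
$B$ into cubes $B'$ of side $\rho/K$. If $B'$ has center $v'$, then
$y'=(v'-v)/\rho+O(K^{-1})$ on the spectrum of $F_{B'}$. So
Theorem~\ref{t:parab} applies for each fixed value of the variable dual to $a$.
Integrating in that variable and using Minkowski's inequality, we get
\[
\|F_B\|_p\lesssim K^\eps\Bigl(\sum_{B'\subset B}\|F_{B'}\|_p^2\Bigr)^{\frac12}.
\]
Start from $O(1)$ unit cubes and apply this $\nu$ times. As $\nu$ depends only
on $\eps$, the result is
$\|F\|_p\lesssim K^{\nu\eps}(\sum_B\|F_B\|_p^2)^{1/2}$, where the cubes $B$ are
disjoint and have side $K^{-\nu}\sim\delta^{1/2}$.

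Up to an error $O(\delta)$, the point $y/a$ equals $y/(|\xi|+\xi_d)$, the
stereographic projection of $\xi/|\xi|$. The inverse of this projection is
Lipschitz, so the spectrum of each $F_B$ lies over a sector of aperture
$O(\delta^{1/2})$. Now \eqref{e:Bern} and Plancherel's theorem give
\eqref{e:cone}, with total loss $O(K^{1+\nu\eps})=O(\delta^{-\eps})$.
\end{proof}

\end{document}
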